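\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\leg}{\Lambda}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{r}

\title[Upper bounds with prescribed topology]{Upper bounds with prescribed topology for the Lagrangian cobordism relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected surfaces occur as exact Lagrangian cobordisms from finitely many Legendrian links, in any contact $3$-manifold, to a common upper bound. The only obstructions come from smooth topology and the classical invariants. The links are neither stabilized nor assumed to be null-homologous. In particular, Legendrian knots in $\R^3$ admit Lagrangian concordances to a common knot if and only if they are smoothly concordant and have the same classical invariants. We also give an exact formula for the relative Lagrangian genus of Sabloff, Vela-Vick, and Wong.
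\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $\leg_-\preceq\leg_+$ if there is an exact, oriented Lagrangian cobordism $L$ from the Legendrian link $\leg_-$ to the Legendrian link $\leg_+$. In the standard contact $\R^3$, this forces $\rot(\leg_+)=\rot(\leg_-)$ and $\tb(\leg_+)-\tb(\leg_-)=-\chi(L)$ \cite{Cha}, and holomorphic curves impose many further restrictions; see, for example, \cite{EHK}.

Common upper bounds are easier to find. Sabloff, Vela-Vick, and Wong \cite{SVW}, motivated by work of Lazarev \cite{Laz} in higher dimensions, proved that null-homologous Legendrian links with a common rotation number have upper and lower bounds. Their 2021 preprint assumes that the contact structure is tight, while the published version does not. Their cobordisms may have large genus, and they introduced a relative Lagrangian genus $g_L$ to measure how much is needed. Together with Wu \cite{SVWW}, they later built Maslov-$0$ upper bounds in $\R^3$ and lower bounds for certain homologically essential knots. They also joined smoothly concordant knots of equal rotation number by zigzags of Lagrangian cobordisms whose union is an annulus, but whose pieces may be disconnected.

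In a different direction, Dimitroglou Rizell \cite{DR24} showed that totally real concordances can be made Lagrangian, and Etnyre and Leverson \cite{EL} did the same for ribbon cobordisms. These results control the topology of the cobordism, but both require the Legendrian ends to be stabilized.

In this paper, we control the topology without changing the given links. To a smooth cobordism $F\subset[0,1]\times Y$ from a Legendrian link $\leg$ to a Legendrian link $K$, we associate two relative Euler numbers $\rot(F)$ and $\tb(F)$, and we set
\[
 \delta(F)=\tb(F)+\chi(F).
\]
The definitions are in Section~\ref{ssec:smooth}. In $\R^3$, they reduce to $\rot(F)=\rot(K)-\rot(\leg)$ and $\tb(F)=\tb(K)-\tb(\leg)$. Both $\rot$ and $\delta$ vanish on Lagrangian cobordisms.

\begin{theorem}
\label{thm:main}
Let $\leg_1,\dots,\leg_n$ be oriented Legendrian links in a contact $3$-manifold $(Y,\xi)$, and let $\Sigma_1,\dots,\Sigma_n$ be compact, connected, oriented surfaces. The following are equivalent.
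\begin{enumerate}
\item There are a nonempty Legendrian link $\leg_+$ and exact Lagrangian cobordisms $L_i$ from $\leg_i$ to $\leg_+$, with $L_i$ diffeomorphic to $\Sigma_i$.
\item The same holds with every $L_i$ decomposable.
\item There are a nonempty Legendrian link $K$ and smooth cobordisms $F_i$ from $\leg_i$ to $K$, with $F_i$ diffeomorphic to $\Sigma_i$, such that $\rot(F_i)$ and $\delta(F_i)$ do not depend on $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only the smooth type of $K$ matters in (3), since changing its Legendrian representative shifts the invariants of all the $F_i$ equally. One cannot ask that $\leg_+$ be smoothly concordant to $K$, as $\tb(\leg_+)$ may exceed the slice--Bennequin bound for $K$.
\end{remark}

For knots in $\R^3$, the theorem reads as follows. Let $g_s(K,K')$ be the least genus of a smooth cobordism between $K$ and $K'$.

\begin{corollary}
\label{cor:geography}
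Let $\leg_1,\dots,\leg_n$ be Legendrian knots in the standard contact $\R^3$, and let $g_1,\dots,g_n\geq0$. There are connected Lagrangian cobordisms of genus $g_i$ from the $\leg_i$ to a common Legendrian knot if and only if
\begin{itemize}
\item $\rot(\leg_i)$ and $\tb(\leg_i)+2g_i$ do not depend on $i$; and
\item some smooth knot $K$ satisfies $g_s(\leg_i,K)\leq g_i$ for all $i$.
\end{itemize}
When $n=2$, the second condition is equivalent to $g_1+g_2\geq g_s(\leg_1,\leg_2)$.
\end{corollary}

\begin{example}
Taking all $g_i=0$, we see that Legendrian knots have Lagrangian concordances to a common knot exactly when they are smoothly concordant and share $\tb$ and $\rot$. This applies to Chekanov's two non-isotopic $m(5_2)$ knots \cite{Che}.
\end{example}

\begin{example}
The maximal unknot $\Upsilon$ and the maximal figure-eight knot, a pair considered in \cite{SVW}, have $\rot=0$, Thurston--Bennequin numbers $-1$ and $-3$, and $g_s=1$. Hence a single knot receives a Lagrangian concordance from the first and a genus-$1$ Lagrangian cobordism from the second.
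\end{example}

We will deduce Theorem~\ref{thm:main} from a version that allows disconnected cobordisms.

\begin{proposition}
\label{prop:general}
For $i=1,\dots,n$, let $F_i$ be a smooth cobordism from a Legendrian link $\leg_i$ to a Legendrian link $K$, with every component of $F_i$ meeting $K$. Suppose that there are integers $m_c$, indexed by the components $c$ of $K$, such that every component $F'$ of every $F_i$ satisfies
\[
 \rot(F')=0,\qquad \delta(F')=-2\sum_{c\subset\partial F'}m_c .
\]
Then there are a Legendrian link $\leg_+$, a bijection between the components of $K$ and those of $\leg_+$, and decomposable Lagrangian cobordisms $L_i$ from $\leg_i$ to $\leg_+$, such that $L_i$ is diffeomorphic to $F_i$ by a map matching corresponding boundary components.
\end{proposition}

We record three more consequences. The first replaces the hypotheses of the main theorem of \cite{SVW} by a necessary and sufficient condition. The oriented tangent directions of a Legendrian link $\leg$ form a link $\widetilde\leg$ in the circle bundle $\mathbb{S}\xi$ of $\xi$.

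\begin{corollary}
\label{cor:existence}
Finitely many nonempty Legendrian links $\leg_i$ in a connected contact $3$-manifold have an upper bound if and only if they have a lower bound, if and only if the classes $[\widetilde\leg_i]\in H_1(\mathbb{S}\xi)$ coincide.
\end{corollary}

The second computes $g_L$, whose definition we recall in Section~\ref{sec:genus}.

\begin{corollary}
\label{cor:genus}
Legendrian knots $\leg,\leg'\subset\R^3$ with equal rotation numbers satisfy
\[
 g_L(\leg,\leg')=\max\Bigl\{g_s(\leg,\leg'),\ \tfrac12\lvert\tb(\leg)-\tb(\leg')\rvert\Bigr\},
\]
and this genus is attained by two decomposable cobordisms to a single upper bound.
\end{corollary}

The third concerns cobordisms to fillable links, whose existence is one of the applications in \cite{SVW}. Let $g_4$ denote the smooth slice genus.

\begin{corollary}
\label{cor:fillable}
A Legendrian knot $\leg\subset\R^3$ has a Lagrangian concordance to a Lagrangian fillable knot if and only if $\tb(\leg)=2g_4(\leg)-1$.
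\end{corollary}

Section~\ref{sec:description} collects facts about cobordisms and ambient surgery. In Section~\ref{sec:stable}, we prove the form of the Etnyre--Leverson theorem that we need. The new work lies in removing the stabilizations. In Section~\ref{sec:conc}, we remove them from two cobordisms at once. As in \cite{SVW,Laz}, we superimpose two surgeries, but we position them so that each cancels a $0$-handle. With three or more cobordisms this would create extra topology, so in Section~\ref{sec:upper} we combine several surgery arcs into one by a commutator construction. Section~\ref{sec:genus} treats the genus and lists some open questions.

\section{A description of cobordisms and surgeries}
\label{sec:description}

Throughout, $(Y,\xi=\ker\alpha)$ is a cooriented contact $3$-manifold without boundary, not necessarily compact or tight, with Reeb field $R$. Links and surfaces are oriented, and Darboux charts preserve coorientation. We write $S_\pm$ for the two stabilizations and call $S=S_+S_-$ the \emph{double stabilization}. Lagrangian cobordisms are as in \cite{SVW}: they are exact and embedded in $(\R\times Y,d(e^t\alpha))$, with cylindrical ends and with a primitive that is constant on each end. We identify them with their compact truncations.

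\subsection{Smooth cobordisms}
\label{ssec:smooth}

A \emph{smooth cobordism} from $\leg$ to $K$ is a compact, properly embedded surface $F\subset[0,1]\times Y$, cylindrical near its boundary, with bottom $\leg$ and top $K$. Its reverse is denoted $\overline F$. A \emph{concordance} is a union of annuli running from bottom to top. When the components of the ends of $F$ and $G$ have been identified, $F\cong G$ means that some diffeomorphism $F\to G$ induces these identifications.

Suppose that both ends are Legendrian. Let $\rot(F)$ be the Euler number of $\xi|_F$ relative to the oriented tangent fields of $\leg$ and $K$. Let $\tb(F)$ be the Euler number of the normal bundle $\nu F$ relative to $R$. We choose signs to agree with the formulas for $\R^3$ in the introduction. The numbers $\rot$, $\tb$, and $\delta$ are additive over components and under concatenation, and the first two change sign under reversal. The trace of the usual local isotopy from $\leg$ to $S_\pm\leg$ has $\rot=\pm1$ and $\tb=-1$.

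\begin{lemma}
\label{lem:invariants}
Let $F$ be a smooth cobordism between Legendrian links.
\begin{enumerate}
\item If $F$ is Lagrangian, then $\rot=\delta=0$ on each component.
\item We have $\delta(F)\equiv\rot(F)\pmod 2$.
\item If $H_2(Y)=0$, then $\rot(F)$ and $\tb(F)$ depend only on the ends of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Chantraine's computation \cite{Cha}. A compatible cylindrical almost complex structure gives $TF\otimes\mathbb C\cong\mathbb C\oplus\xi|_F$, and taking determinants trivializes $\xi|_F$ compatibly with the tangent fields of the ends. It also maps $TF$ to $\nu F$, reversing orientation and sending $\partial_t$ to $R$ at the ends. Thus $\tb=-\chi$.

For (2), consider the two splittings $TF\oplus\nu F=\langle\partial_t,R\rangle\oplus\xi|_F$. Their boundary trivializations agree up to reordering. Comparing relative second Stiefel--Whitney numbers gives $\chi(F)+\tb(F)\equiv\rot(F)$.

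For (3), note that $\rot(F)$ is the value of a relative Euler class on $[F]$, and that $\tb(F)$ is, up to sign, the intersection number of $F$ with its Reeb translate. Both depend only on the ends and the relative homology class of $F$. If $H_2(Y)=0$, the ends determine this class.
\end{proof}

\begin{definition}
A smooth cobordism between Legendrian links is \emph{balanced} if each of its components meets the top and has $\rot=\delta=0$.
\end{definition}

After an isotopy, the height function on $F$ is Morse, with the minima below the saddles and the saddles below the maxima. The saddles may be represented by disjoint bands on one link, so they can be performed in any order. These are standard consequences of general position, valid in any $Y$; see \cite{KSS} or \cite[Section~3]{EL}. We may arrange that the link just above the minima is the split union $\leg^\circ$ of $\leg$ and copies of $\Upsilon$, bounding standard disks. Removing these disks gives a cobordism from $\leg^\circ$ with the same $\rot$ and $\delta$ on each component. We call this \emph{puncturing} $F$ at its minima.

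An \emph{ascending path} is a path in $F$ from bottom to top that avoids the critical points and along which the height increases. We call $F$ \emph{well connected} if, within each component of $F$, every bottom boundary component is joined to every top boundary component by an ascending path.

\begin{lemma}
\label{lem:normal}
Let $F$ be a smooth cobordism from $\leg$ to $K$, every component of which meets $K$.
\begin{enumerate}
\item $F$ is isotopic to $F^<\cup\overline{F^>}$, where $F^<$ runs from $\leg$ to a link $J$, $F^>$ is a concordance from $K$ to $J$, and neither has maxima.
\item If $F$ has only saddles, then they can be ordered so that $F$ is well connected.
\item Suppose that $\leg$ and $K$ are knots, $F$ has genus $g$, and $0\leq k\leq2g$. Then $F$ is isotopic to a concatenation of connected cobordisms of Euler characteristics $-k$ and $k-2g$. The middle link has one component if $k$ is even and two if $k$ is odd.
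\end{enumerate}
\end{lemma}

\begin{proof}
(1) Read $F$ downward. Form the graph whose vertices are the components of $K$ and the unknots created at the maxima, and whose edges are the bands. It has a spanning forest with exactly one component of $K$ in each tree. Perform the bands of this forest first, and let $J$ be the result.

(2) In each component of $F$, first perform the bands in a spanning tree for its bottom boundary components. This gives a level at which the component is a single circle. That circle is joined by monotone paths to every boundary component.

(3) Apply (1), and order the saddles of $F^<$ so that the first ones merge $\leg$ and the newborn unknots into a knot. There remain $2g$ saddles leading to the knot $J$. The first of them splits the knot. Since $J$ is connected, some remaining band joins the two parts, and we perform it next. Continue in this way, and cut after $k$ of these saddles.
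\end{proof}

\subsection{Legendrian ambient surgery}
\label{ssec:surgery}

Let $D$ be an embedded Legendrian arc that meets a Legendrian link $K$ exactly in its endpoints, or \emph{feet}, and is not tangent to $K$ there. A neighborhood of $D$ has a standard model, in whose front $D$ is a horizontal segment joining two cusps of $K$ that point toward each other \cite[Section~4.4]{DR16}. Ambient surgery replaces the cusps by two parallel strands, one joining their upper branches and one joining their lower branches. The \emph{upper} branch at a foot is intrinsically defined: its initial direction $v$ satisfies $d\alpha(v,w)>0$, where $w$ is the initial direction of $D$.

We call $D$ a \emph{surgery arc} if the surgery respects the orientation of $K$, and we write $K_D$ for the result. The surgery can be made in any neighborhood of $D$, and the Legendrian isotopy class of $K_D$ depends only on that of the pair $(K,D)$. In particular, surgeries along disjoint arcs commute.

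Three moves induce Lagrangian cobordisms \cite{BST,Cha,DR16,EHK}: Legendrian isotopy, the birth of a copy of $\Upsilon$ in a Darboux ball disjoint from the link, and surgery. Smoothly, these cobordisms are the trace of the isotopy, a minimum, and a saddle. A concatenation of them is \emph{decomposable}. We regard a decomposable cobordism as its sequence of moves, and we call the record of which components are born, merge, and split its \emph{pattern}. The pattern determines the cobordism up to $\cong$, and it determines which boundary components are joined by ascending paths.

By Legendrian isotopy extension, any isotopy of $K$ within itself extends to a contact isotopy supported near $K$. We may therefore \emph{slide the feet} of a surgery arc $D$ along $K$ without changing the isotopy class of $K_D$. After a further small perturbation, $D$ misses any other given surgery arc. We are free to let $D$ pass through the other arc during the slide: this may change the result of performing both surgeries, but it does not change the result of either one.

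\subsection{Splitting arcs}

A surgery arc $D$ with both feet on one component $c$ of $K$ is a \emph{splitting arc on $c$}. Since the surgery respects orientations, the two upper branches are the ends of a single interval of $c$, which we call the \emph{upper interval}. We write
\[
 K_D=A_D\cup C_D,
\]
where $C_D$ is the component made from the upper interval. The components of $A_D$ correspond naturally to those of $K$.

The following example appears in \cite[Section~2.2]{SVWW}; see also \cite{BTY}.

\begin{lemma}
\label{lem:destab}
If $S\leg$ is obtained from $\leg$ by doubly stabilizing one component, then that component carries a splitting arc $D$ for which $(S\leg)_D$ is Legendrian isotopic to the split union $\leg\sqcup\Upsilon$, with $C_D$ corresponding to $\Upsilon$.
\end{lemma}

\begin{proof}
In a Darboux chart, draw the two-cusp front of $\Upsilon$ just above a horizontal strand of $\leg$, with its lower strand oriented oppositely to $\leg$. Replace short pieces of these two strands by two facing cusps, and let $D$ join the cusps. The new front is one arc without crossings, with two upward cusps followed by two downward cusps. It is the front of $S\leg$.
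\end{proof}

\section{Realization via stabilization}
\label{sec:stable}

In this section, we make a smooth cobordism Lagrangian at the cost of stabilizing its ends. This is essentially \cite[Theorem~1.2]{EL}, and the argument also draws on \cite[Section~2.2]{SVWW}. We give a proof because we need arbitrary $Y$ and a count of the stabilizations. The input is the following theorem, due to Fuchs and Tabachnikov in $\R^3$ and to Ding and Geiges in general.

\begin{theorem}[\cite{FT,DG}]
\label{thm:FT}
Two oriented Legendrian knots that are smoothly isotopic in a contact $3$-manifold become Legendrian isotopic in that manifold after suitable stabilizations of each.
\end{theorem}

Write $S^bK$ for the result of doubly stabilizing every component of $K$ exactly $b$ times.

\begin{lemma}
\label{lem:stable}
Let $F$ be a smooth cobordism between Legendrian links $\leg$ and $K$ that has only saddles and has $\rot=0$ on each component. For every sufficiently large $b$, there is a well connected decomposable cobordism $L\cong F$ from a link obtained from $\leg$ by double stabilizations to $S^bK$. If $a'$ and $b'$ are the total numbers of double stabilizations at the bottom and top of a component $F'$ of $F$, then
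\[
 \delta(F')=2(b'-a').
\]
\end{lemma}

\begin{proof}
A decomposable cobordism can be stabilized along an ascending path by carrying a small zigzag through its moves. This stabilizes both ends of the path with the same sign and preserves the pattern. If there are no births, every boundary component lies on an ascending path.

Call a cobordism $G$ with only saddles and with Legendrian ends \emph{realizable} if there is a decomposable cobordism with the same pattern, between stabilizations of its ends, such that each component $G'$ of $G$ satisfies
\begin{equation}
\label{eq:count}
 \rot(G')=(p_+-p_-)-(q_+-q_-),\qquad
 \delta(G')=(q_++q_-)-(p_++p_-).
\end{equation}
Here $p_\pm$ and $q_\pm$ count the stabilizations of each sign at the bottom and top of $G'$, respectively. Stabilizing along an ascending path preserves \eqref{eq:count}. It follows that a concatenation of realizable cobordisms is realizable: stabilize both realizations until they carry the same stabilizations on each component of the middle link, and add the equations.

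A surgery is realizable with no stabilizations. Next, consider the trace of a smooth isotopy between Legendrian links during which the components stay in pairwise disjoint open solid tori. Apply Theorem~\ref{thm:FT} in each solid torus. For each component, we obtain a second cobordism with the same ends by stabilizing, following the Legendrian isotopy, and destabilizing. Its invariants are the right-hand sides of \eqref{eq:count}. A solid torus has $H_2=0$, so \eqref{eq:count} holds by Lemma~\ref{lem:invariants}(3). Any smooth isotopy between Legendrian links can be cut into isotopies of this kind, by subdividing time and taking Legendrian approximations of the intermediate links. Thus its trace is realizable.

Now order the saddles of $F$ as in Lemma~\ref{lem:normal}(2). At each saddle, smoothly isotope the link and its band so that the band is the standard surgery in a Darboux ball, and take a Legendrian approximation of the rest of the link. This presents $F$ as a concatenation of surgeries and traces of smooth isotopies. Hence $F$ is realizable.

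It remains to make the stabilizations double. Fix a component $F'$. Let $\rho_j$ and $\sigma_k$ be the signed numbers of stabilizations on its $j$th bottom and $k$th top boundary components. Since $\rot(F')=0$, equation \eqref{eq:count} gives $\sum\rho_j=\sum\sigma_k$. So there is an integer matrix $(n_{jk})$ with row sums $\rho_j$ and column sums $\sigma_k$. Stabilize $\lvert n_{jk}\rvert$ times, with sign opposite to that of $n_{jk}$, along an ascending path from $j$ to $k$. Every boundary component now has equally many stabilizations of each sign. Further double stabilizations along ascending paths bring the count on each top component to $b$. The formula for $\delta(F')$ follows from \eqref{eq:count}.
\end{proof}

\section{Realization via concordance}
\label{sec:conc}

We now show that a balanced cobordism can be replaced by a Lagrangian one with the same bottom, provided that the top may move by a Lagrangian concordance.

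\begin{proposition}
\label{prop:balanced}
Let $F$ be a balanced cobordism from $\leg$ to $K$. There are a Legendrian link $K_+$, a decomposable concordance from $K$ to $K_+$, and a well connected decomposable cobordism $L\cong F$ from $\leg$ to $K_+$.
\end{proposition}

We first trade a double stabilization at the bottom of a cobordism for a surgery at the top.

\begin{lemma}
\label{lem:transport}
Let $L$ be a decomposable cobordism from $S\leg$ to $K$, with an ascending path from the doubly stabilized component to a component $c$ of $K$. Then there are a splitting arc $D$ on $c$ and a decomposable cobordism $G\sqcup\Delta$ from $\leg$ to $K_D$, where $G$ ends on $A_D$ and has the same pattern as $L$, and $\Delta$ is a disk bounded by $C_D$.
\end{lemma}

\begin{proof}
We induct on the number of moves in $L$. If there are none, use Lemma~\ref{lem:destab} and the birth of $\Upsilon$. Otherwise, suppose that the conclusion holds with an arc $D$ on the link $M$ just before the last move.

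If the last move is an isotopy, extend it to a contact isotopy and apply it to $D$ and $M_D$. If it is a birth, we may shrink the ball in which it occurs so that it misses $D$, at the cost of a subsequent isotopy. We then make the same birth on $M_D$.

Suppose that the last move is surgery along an arc $B$. The ascending path meets $M$ at a point $p$ away from the feet of $B$, on the component that carries $D$. Slide the feet of $D$ until its upper interval is a short interval around $p$, and perturb $D$ to miss $B$. Then $D$ is a splitting arc on the component $c$ of $K=M_B$, with the same upper interval, and $(M_D)_B=K_D$. Both feet of $B$ lie on $A_D$. Thus surgery along $B$ leaves $C_D$ alone, and it merges or splits components of $A_D$ exactly as it does those of $M$.
\end{proof}

The extra disks produced by two applications of this lemma can be cancelled simultaneously.

\begin{lemma}
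\label{lem:pair}
For $i=1,2$, let $L_i$ be a decomposable cobordism from $S\leg_i$ to $K$. Suppose that ascending paths join the two doubly stabilized components to the same component $c$ of $K$. Then there are decomposable cobordisms $L_i'\cong L_i$ from the links $\leg_i$ to a common link $K'$, whose components are identified with those of $K$. If $L_i$ is well connected, so is $L_i'$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:transport} gives splitting arcs $D_i$ on $c$ and cobordisms $G_i\sqcup\Delta_i$ from $\leg_i$ to $K_{D_i}$. Slide the feet of $D_2$ until they alternate with those of $D_1$ around $c$, and perturb the arcs to be disjoint. Let $K'$ be the result of both surgeries. Because the feet alternate, $c$ gives rise to a single component of $K'$.

On $K_{D_1}$, the arc $D_2$ has one foot on $C_{D_1}$ and the other on the component of $A_{D_1}$ corresponding to $c$. Following $G_1\sqcup\Delta_1$ by surgery along $D_2$ therefore gives the boundary connected sum of $G_1$ with a disk. This is $L_1'$. Exchanging the indices gives $L_2'$. Ascending paths in $G_i$ extend through the last surgery, which proves the final claim.
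\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
Write $F=F^<\cup\overline{F^>}$ as in Lemma~\ref{lem:normal}(1). Make the middle link $J$ Legendrian, and stabilize it so that $\rot=0$ on each annulus of $F^>$. Each component $F'$ of $F$ consists of one component $F'^<$ of $F^<$ and the reverse of a union $F'^>$ of annuli. As $F$ is balanced and $\chi(F'^>)=0$, we have
\begin{equation}
\label{eq:match}
 \rot(F'^<)=0,\qquad \delta(F'^<)=\delta(F'^>).
\end{equation}

Puncture $F^<$ and $F^>$ at their minima, so that their bottoms become $\leg^\circ$ and $K^\circ$. Apply Lemma~\ref{lem:stable} to both, with the same $b$. We obtain well connected decomposable cobordisms $L^<$ and $L^>$ to $S^bJ$, starting at iterated double stabilizations of $\leg^\circ$ and $K^\circ$. By \eqref{eq:match} and the count in that lemma, for each $F'$ the parts of $\leg^\circ$ and $K^\circ$ belonging to $F'$ carry the same total number of double stabilizations.

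If this number is positive for some $F'$, choose a doubly stabilized component in each of the two parts. The one in $K^\circ$ starts an ascending path in $L^>$, as there are no maxima. The path ends on a top component belonging to $F'$. Since $L^<$ is well connected, it contains an ascending path from the other chosen component to the same top component. Lemma~\ref{lem:pair} now removes one double stabilization from each side, preserving the topology of both cobordisms and their well connectedness.

Repeat until the bottoms are $\leg^\circ$ and $K^\circ$, and fill in the copies of $\Upsilon$ by births. The resulting cobordisms have a common top $K_+$. The first is well connected and has the topology of $F^<\cong F$, and the second is a concordance.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

For $n$ cobordisms, Lemma~\ref{lem:transport} produces $n$ splitting arcs. Performing all of these surgeries would add $n-1$ saddles to each cobordism, which has only one spare disk. We instead look for one arc that serves all $n$ cobordisms. By Proposition~\ref{prop:balanced}, it will suffice for it to do so smoothly.

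\begin{definition}
Let $K$ and $\leg$ be Legendrian links, and let $F$ be a cobordism from $\leg$ to a link whose components are identified with those of $K$. A splitting arc $D$ of $K$ is \emph{adapted to $F$} if there is a balanced smooth cobordism $G\sqcup\Delta$ from $\leg$ to $K_D$, where $G\cong F$ ends on $A_D$ and $\Delta$ is a disk bounded by $C_D$.
\end{definition}

This property is preserved by isotopies of $D$, including slides of its feet.

\begin{lemma}
\label{lem:commutator}
Let $D_1$ and $D_2$ be splitting arcs on the same component $c$ of $K$. There is a splitting arc $E$ on $c$ that is adapted to every cobordism to which $D_1$ or $D_2$ is adapted.
\end{lemma}

The arc $E$ will run along each of $D_1$ and $D_2$ twice, in the order of a commutator. For either $i$, it is a band sum of $D_i$ with a parallel copy of $C_{D_i}$, and that copy bounds a disk.

\begin{proof}
\emph{Step 1: A common position near the feet.}
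A Reidemeister~I move shows that there is a Darboux chart meeting $K$ in one arc of $c$, whose front has the following form. It has cusps with horizontal tangents at $(x,z)=(\pm1,0)$. Their upper branches are joined by the graph of a function $h$ that is positive on $(-1,1)$. Their lower branches lie in $z<0$ and cross once. We choose $\alpha$ to be $dz-y\,dx$ in this chart.

Slide the feet of both arcs so that their upper intervals equal the arc over the graph of $h$. At each foot, $D_i$ then leaves $K$ on the same side, within $\xi$, as the outward horizontal ray. After an isotopy near the feet, we may assume that both $D_1$ and $D_2$ end in the segments
\[
 \{\,1\leq\lvert x\rvert\leq1+3s,\ y=z=0\,\}
\]
for some small $s>0$.

Extend $h$ by zero to a $C^1$ function on $[-1-3s,1+3s]$. Choose a small $\epsilon>0$ and a smooth positive function $u$ on this interval, $C^1$-close to $h$, such that
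\begin{itemize}
\item $u=\epsilon$ for $\lvert x\rvert\geq1+s$; and
\item $u-h$ has exactly two zeros, both simple and both in $(-\frac12,\frac12)$.
\end{itemize}
Let $\omega_i$ be the Legendrian knot formed by the $1$-jet of $u$ and the time-$\epsilon$ Reeb translate of the part of $D_i$ beyond the two segments. It is disjoint from $K\cup D_i$.

\emph{Step 2: The arc $E$.}
Let $E_0$ be the Legendrian arc whose front consists of the segments $\{1\leq\lvert x\rvert\leq1+s,\ z=0\}$ and the graph of $u$ over $\lvert x\rvert\leq1+s$, joined by two outward-pointing cusps at $(\pm(1+2s),\epsilon/2)$. This arc does not depend on $i$, and it meets $K$ only at its feet. The time-$\epsilon/2$ Reeb translate of $D_i$, with its ends trimmed, is an arc $B_i$ joining the two cusps. Surgery on $E_0$ along $B_i$ gives $D_i\cup\omega_i$.

Slide the feet of $B_2$ along $E_0$ until they alternate with those of $B_1$, and perturb $B_2$ to miss $B_1$. We do this by a contact isotopy compactly supported in $Y\setminus K$. Let $E$ be the result of surgery on $E_0$ along both $B_1$ and $B_2$. Since the feet alternate, $E$ is a single arc. It agrees with $D_1$ and $D_2$ near its feet, so it is a splitting arc on $c$.

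The two surgeries may be performed in either order. Hence, for each $i$, we can pass from $D_i\cup\omega_i$ to $E$ by Legendrian isotopies and one surgery joining the two components, all compactly supported in $Y\setminus K$. Let $P_i\subset[1,2]\times Y$ be the smooth trace of these moves.

\emph{Step 3: A disk bounded by $\omega_i$.}
Suppose that $D_i$ is adapted to $F$, by way of $G\sqcup\Delta\subset[0,1]\times Y$. We take the two strands of the surgery along $D_i$ to be $D_i$ itself, in $C_{D_i}$, and its time-$(-\eta)$ Reeb translate, in $A_{D_i}$, where $\eta>0$ is small. This description holds outside small neighborhoods of the feet, which we choose so that $P_i$ is a product over them. Let $W$ be the rest of $K_{D_i}$. Then $K_E$ is the union of the same $W$ with the two corresponding copies of $E$.

In the chart, $C_{D_i}$ is the $1$-jet of a function $h'$ obtained by smoothing $h$ near $x=\pm1$. Interpolating linearly from $u$ to $h'$, and from $\epsilon$ to $0$ along the rest of $D_i$, gives a Legendrian isotopy from $\omega_i$ to $C_{D_i}$, orientations aside. It avoids $A_{D_i}$, whose nearby strands lie lower in the front. It avoids $C_{D_i}$ until the last moment, since the zeros of $u-h'$ are simple. Thus $\omega_i$ is a push-off of $C_{D_i}$ in the complement of $A_{D_i}$. When oriented in parallel, the two graphs have two positive crossings, so the framing of this push-off is the contact framing plus one.

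Since $\Delta$ is a balanced disk, $\tb(\Delta)=-1$. This says precisely that the contact framing plus one extends over $\Delta$. Therefore $\omega_i$ bounds a parallel copy $\Delta'$ of $\Delta$, disjoint from $G\cup\Delta$. Up to isotopy, $\Delta'$ is $\Delta$ followed by the trace of a Legendrian isotopy. Hence $\rot(\Delta')=0$ and $\tb(\Delta')=-1$, for either orientation.

\emph{Step 4: The new cobordism.}
Let $Z$ be $P_i\cup\Delta'$, with the product parts over the neighborhoods of the feet removed. It is an embedded rectangle, with bottom side along $\{1\}\times D_i$ and top side along $\{2\}\times E$. Its interior misses $G\cup\Delta\cup([1,2]\times W)$. We define $\rot(Z)$ and $\tb(Z)$ as before, keeping the tangent and Reeb fields constant along the two vertical sides. A surgery has $\rot=0$ and $\tb=1$, so
\[
 \rot(Z)=0,\qquad \tb(Z)=1+\tb(\Delta')=0.
\]

It follows that $-R$ extends from $\partial Z$ to a nowhere vanishing normal field on $Z$. Pushing along this field gives a disjoint parallel rectangle $Z^*$ whose boundary is the time-$(-\eta)$ Reeb translate of $\partial Z$. It also has $\rot=\tb=0$. For $\eta$ small, its interior also misses $G\cup\Delta\cup([1,2]\times W)$. Here we are free to decrease $\eta$, since doing so only appends to $G\sqcup\Delta$ an isotopy of its top supported away from $\omega_i$.

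The union
\[
 G\cup\Delta\cup([1,2]\times W)\cup Z\cup Z^*
\]
is an embedded cobordism from $\leg$ to $K_E$. It is obtained from $G\cup\Delta\cup([1,2]\times K_{D_i})$ by replacing two product rectangles with rectangles having $\rot=\tb=0$. So it is balanced, and it consists of a cobordism $G'\cong G$ ending on $A_E$ and a disk bounded by $C_E$. Thus $E$ is adapted to $F$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Doubly stabilizing a component $c$ of $K$ raises $m_c$ by one, so we may assume that every $m_c\geq0$. We may also assume that every component of $F_i$ meets $\leg_i$: otherwise, puncture $F_i$ at its minima, and restore them by births at the end. We induct on $\sum m_c$, proving in addition that the $L_i$ can be taken to be well connected.

If $\sum m_c=0$, then all the $F_i$ are balanced. Apply Proposition~\ref{prop:balanced} to $F_1$, and append the resulting concordance to each of the other cobordisms. Then do the same for the second cobordism, and so on. Appending a decomposable concordance preserves the topology of a cobordism, as well as each of the properties of being balanced, decomposable, and well connected. After $n$ steps we have the required $L_i$.

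Now suppose that $m_c>0$ for some $c$. For each $i$, doubly stabilize a component of $\leg_i$ that lies in the same component of $F_i$ as $c$. This raises $\delta$ of that component of $F_i$ by $2$. So the $F_i$, regarded as cobordisms from the links $S\leg_i$, satisfy the hypothesis with $m_c$ lowered by one. By induction, there are well connected decomposable cobordisms $L_i'\cong F_i$ from the $S\leg_i$ to a common link $K'$.

Lemma~\ref{lem:transport} gives splitting arcs $D_1,\dots,D_n$, all on the component of $K'$ corresponding to $c$. By Lemma~\ref{lem:invariants}(1), $D_i$ is adapted to $F_i$. Applying Lemma~\ref{lem:commutator} a total of $n-1$ times, we find one splitting arc $E$ adapted to every $F_i$. Discarding the disks leaves balanced cobordisms $G_i\cong F_i$ from the $\leg_i$ to the common Legendrian link $A_E$. The base case, applied to the $G_i$, completes the induction.
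\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:invariants}(1). Given (3), stabilize $K$ so that the common value of $\rot(F_i)$ is zero. By Lemma~\ref{lem:invariants}(2), the common value of $\delta(F_i)$ is then $-2m$ for an integer $m$. Assign $m$ to one component of $K$ and $0$ to the others, and apply Proposition~\ref{prop:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
We first claim that $[\widetilde\leg]=[\widetilde\leg']$ if and only if there is a smooth cobordism $F$ from $\leg$ to $\leg'$ with $\rot(F)=0$. Such an $F$ can be made connected by adding tubes. The tangent fields of its ends then extend to a nowhere vanishing section of $\xi|_F$, which gives a homology in $\mathbb{S}\xi$. Conversely, represent a homology by a map of a surface, project it to $Y$, lift it generically to $[0,1]\times Y$, and resolve the double points. The result has $\rot=0$, as $\rot$ depends only on the relative homology class. This proves the claim. By Lemma~\ref{lem:invariants}(1), the classes $[\widetilde\leg_i]$ therefore agree whenever either bound exists.

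Suppose that the classes agree, and choose connected cobordisms $F_i$ from $\leg_i$ to $\leg_1$ with $\rot(F_i)=0$. The numbers $\delta(F_i)$ are even, and adding a trivial handle lowers $\delta$ by $2$, so we may make them equal. Theorem~\ref{thm:main} gives an upper bound.

For a lower bound, it suffices by induction to treat $\leg_1$ and $\leg_2$. Puncture $F_2$ at its minima and, in the same way, at its maxima. Lemma~\ref{lem:stable} gives $M_2\preceq M_1$, where $M_i$ is obtained from $\leg_i$ by adding split copies of $\Upsilon$ and doubly stabilizing. For any nonempty $\leg$, Lemma~\ref{lem:destab} and a connected sum give $S\leg\preceq\leg\sqcup\Upsilon\preceq\leg$. Hence $M_i\preceq\leg_i$, and $M_2$ is a lower bound.
\end{proof}

\section{The relative Lagrangian genus}
\label{sec:genus}

In this section, we work in the standard contact $\R^3$.

\subsection{Upper bounds that are knots}

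\begin{proof}[Proof of Corollary~\ref{cor:geography}]
A connected smooth cobordism $F_i$ of genus $g_i$ from $\leg_i$ to a Legendrian knot $K$ exists exactly when $g_s(\leg_i,K)\leq g_i$. It has
\[
 \rot(F_i)=\rot(K)-\rot(\leg_i),\qquad
 \delta(F_i)=\tb(K)-\tb(\leg_i)-2g_i.
\]
The first assertion thus follows from Theorem~\ref{thm:main}. The assertion for $n=2$ follows from the triangle inequality for $g_s$ and from Lemma~\ref{lem:normal}(3), with $g=g_1+g_2$ and $k=2g_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fillable}]
A fillable knot satisfies $\tb=2g_4-1$ \cite{Cha}, and Lagrangian concordance preserves both sides. Conversely, if $\tb(\leg)=2g_4(\leg)-1$, then the slice--Bennequin inequality $\tb+\lvert\rot\rvert\leq2g_4-1$ \cite{Rud} gives $\rot(\leg)=0$. A connected slice surface of minimal genus is then a balanced cobordism from the empty link to $\leg$, and Proposition~\ref{prop:balanced} applies.
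\end{proof}

\subsection{Zigzags}

Following \cite{SVWW}, a \emph{Lagrangian zigzag cobordism} of length $\ell$ between knots $\leg$ and $\leg'$ is a sequence of nonempty Legendrian links $\leg=\leg_0,\dots,\leg_\ell=\leg'$, together with connected Lagrangian cobordisms from each consecutive pair to a common nonempty upper bound. The corresponding notion is called a quasi-cobordism in the preprint version of \cite{SVW}. Gluing the pieces gives a smooth cobordism from $\leg$ to $\leg'$, and $g_L(\leg,\leg')$ is the least genus of a surface obtained in this way.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Set $d=\frac12(\tb(\leg')-\tb(\leg))$, which is an integer because the rotation numbers agree. Let $g=\max\{g_s(\leg,\leg'),\lvert d\rvert\}$.

The inequality $g_L\geq g$ is known from \cite{SVW,SVWW}. Indeed, $g_L\geq g_s$ by definition. Moreover, each piece $L$ of a zigzag changes $\tb$ by $-\chi(L)\geq0$ in absolute value, and these numbers sum to twice the genus of the zigzag.

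For the reverse inequality, take a connected smooth cobordism of genus $g$ from $\leg$ to $\leg'$, and apply Lemma~\ref{lem:normal}(3) with $k=g+d$. Make the middle link $K$ Legendrian and reverse the upper piece. We obtain connected cobordisms $F$ from $\leg$ to $K$ and $F'$ from $\leg'$ to $K$, with $\chi(F)=-g-d$ and $\chi(F')=-g+d$. They have the same $\rot$, and
\[
 \delta(F)=\tb(K)-\tb(\leg)-g-d=\tb(K)-\tb(\leg')-g+d=\delta(F').
\]
Theorem~\ref{thm:main} now gives a decomposable zigzag of length $1$ and genus $g$.
\end{proof}

Two of the questions at the end of the preprint version of \cite{SVW} ask whether arbitrarily long zigzags are needed, either to realize genus zero or to attain $g_L$ in general. For knots, Corollary~\ref{cor:genus} answers both: length $1$ always suffices. It also shows that $g_L=g_s$ exactly when $\lvert\tb(\leg)-\tb(\leg')\rvert\leq2g_s(\leg,\leg')$, and that the zigzag concordance classes studied in \cite{SVWW} are completely determined by the smooth concordance class, $\tb$, and $\rot$.

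\subsection{Open questions}

\begin{enumerate}
\item Which surfaces occur as Lagrangian cobordisms from a common \emph{lower} bound? Our method removes stabilizations only from the bottom of a cobordism, so it gives no sharp answer here.
\item Can the Maslov classes of the $L_i$ in Theorem~\ref{thm:main} be prescribed as well? In particular, can the Maslov-$0$ upper bounds of \cite{SVWW} be chosen to attain $g_L$?
\item For smoothly isotopic Legendrian knots with equal classical invariants, how small can the crossing number of a common upper bound by concordances be?
\end{enumerate}

\end{document}
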